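\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Open tori in cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\tB}{\widetilde{B}}
\renewcommand{\leq}{\leqslant}
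\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
We show that the cluster structure of an acyclic cluster algebra can be recovered from the underlying commutative algebra. When this algebra is factorial, every open algebraic torus in the cluster variety is a cluster torus. The same holds in full rank for connected quivers of finite mutation type, other than $X_7$ and those of once-punctured closed surfaces. We deduce a solution of the isomorphism problem for acyclic cluster algebras without coefficients, and determine their automorphism groups. For an arbitrary quiver of really full rank we prove that every open torus is a cluster torus for some cluster structure on the same variety.
\end{abstract}

\maketitle

\section{Introduction}

A cluster variety comes with a preferred collection of open subsets, each isomorphic to an algebraic torus. It is natural to ask whether it contains any other open tori. If it does not, then the seeds, the mutations and the canonical basis all depend on the variety alone. The question arises in mirror symmetry, where torus charts are expected to correspond to toric degenerations of Fano varieties \cite{corti}, and in symplectic topology, where such charts are produced by Lagrangian fillings \cite{casals,cg}. In this paper we answer it, in every dimension, for factorial cluster varieties defined by acyclic quivers, and in full rank for nearly all quivers of finite mutation type.

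Earlier results are mostly confined to surfaces. Hacking and Keating \cite{hk} proved that any two toric models of a log Calabi--Yau surface are related by elementary transformations, and Corti \cite{corti} has conjectured a factorisation of this kind in all dimensions. Blanc and Dolgachev \cite{bd} computed the automorphism groups of cluster algebras of rank two. In higher rank, Cao and Li \cite{cl} showed that the clusters are determined by the set of cluster variables, but this set has to be given in advance. Keel and Yu \cite{ky} showed under certain hypotheses that the mirror algebra of a cluster variety is independent of its cluster structure. Some restriction on the quiver is to be expected, since Zhou \cite{zhou} has found a variety with two inequivalent cluster structures.

Our proof has two halves. A short argument with the volume form shows that a character of an open torus, if regular on the whole variety, is determined up to scale by its Newton polytope. By a theorem of Cheung, Magee, Mandel and Muller \cite{cmmm}, it is then one of the theta functions of Gross, Hacking, Keel and Kontsevich \cite{ghkk}. Characters multiply in the simplest possible way, and this forces the corresponding region of the scattering diagram to be essentially free of walls. For an acyclic quiver the walls record the existence of semistable representations \cite{reineke,ghkk,bridgeland}, and the problem becomes one in tilting theory.

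We now state the results precisely. All algebras and varieties are over $\C$.

\subsection{Cluster tori}

Consider an ice quiver with $m$ vertices, of which the first $n$ are mutable. Let $Q$ be its mutable part and $\tB$ its $m\times n$ exchange matrix. We write $\U$ for the upper cluster algebra, with the frozen variables inverted. Each seed defines an open subset of $\Spec\U$ isomorphic to $(\C^*)^m$, called a \emph{cluster torus}.

By an \emph{open torus} we mean any open subscheme of $\Spec \U$ which is isomorphic as a variety to $(\C^*)^m$. No compatibility with a volume form, a Poisson bracket or a positive structure is assumed. We call an open torus \emph{principal} if it has the form $\Spec\U[1/f]$ for some $f\in\U$. Cluster tori are principal.

\begin{thm}
\label{main}
Suppose that either
\begin{itemize}
\item[(a)] $Q$ is mutation-equivalent to an acyclic quiver, or
\item[(b)] $\tB$ has rank $n$, and the cones of the $g$-vector fan of $Q$ are dense in $\R^n$.
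\end{itemize}
Then every principal open torus in $\Spec\U$ is a cluster torus. If $\U$ is factorial then every open torus in $\Spec \U$ is a cluster torus.
\end{thm}

In case (a) the frozen vertices are arbitrary, and $\U$ coincides with the cluster algebra. The factoriality condition holds for principal coefficients, and more generally whenever $\tB$ has rank $n$ and primitive columns.

Yurikusa \cite[Theorem 1.1]{yurikusa} has classified the quivers with dense $g$-vector fan. By his result, when $\tB$ has rank $n$, cases (a) and (b) together include all connected quivers of finite mutation type, apart from type $X_7$ and the quivers of once-punctured closed surfaces.

\subsection{Examples: two vertices}

Take $m=n=2$. If $Q$ has one arrow then $\Spec\U$ is the complement of a pentagon of lines in a del Pezzo surface of degree five. It is factorial, and so it contains exactly five open tori.

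If $Q$ has two arrows then $\U$ is not factorial. The open subset $x_2\neq 0$ is the smooth surface $x_1x_1'=1+x_2^2$ in $\C^2\times\C^*$. The map
\[(s,x_2)\mapsto (x_1,x_1',x_2)=\big((1+ix_2)/s,\ (1-ix_2)s,\ x_2\big)\]
is injective and birational, and therefore embeds $(\C^*)^2$ as an open subset. Its image is not preserved by complex conjugation, so is not a cluster torus. Thus the word `principal' cannot be omitted from Theorem \ref{main}.

\subsection{Isomorphisms and automorphisms}

Theorem \ref{main} describes the seeds in ring-theoretic terms, so they must be respected by all isomorphisms of algebras. We exclude zero columns of $\tB$, since the corresponding cluster variables are units.

\begin{thm}
\label{iso}
Let $\U$ be as in Theorem \ref{main}, and let $\U'$ be the upper cluster algebra of an arbitrary ice quiver, with mutable part $Q'$. Assume that neither exchange matrix has a zero column. Then any isomorphism of $\C$-algebras $\U'\to\U$ takes clusters to clusters, up to multiplying their elements by units. If such an isomorphism exists then $Q'$ is mutation-equivalent to $Q$, up to relabelling the vertices and reversing the arrows in some of the connected components.
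\end{thm}

When there are no frozen vertices the converse of the last statement is clear. So two acyclic cluster algebras without coefficients or isolated vertices are isomorphic precisely if their quivers are related in this way.

\begin{cor}
\label{aut}
Suppose that $Q$ is mutation-equivalent to an acyclic quiver, and that there are no frozen or isolated vertices. Then every $\C$-algebra automorphism of $\U$ is the composite of an automorphism which permutes the clusters with a rescaling
\[x_i\mapsto c_i\, x_i,\qquad c_i\in\C^*,\qquad \prod_i c_i^{\,b_{ik}}=1\ \text{ for all }k.\]
\end{cor}

The automorphisms which permute the clusters were studied by Assem, Schiffler and Shramchenko \cite{ass}. Corollary \ref{aut} extends the skew-symmetric case of \cite{bd} to arbitrary rank.

\subsection{Arbitrary quivers}

We say that $\tB$ has \emph{really full rank} if its columns form part of a basis of $\Z^m$. This holds for principal coefficients, and for braid varieties \cite{glss}. Under this assumption a weaker form of Theorem \ref{main} is true with no condition on $Q$.

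\begin{thm}
\label{general}
Suppose that $\tB$ has really full rank, and let $T'\subset\Spec\U$ be an open torus. Then there are co-ordinates $X_1,\dots,X_m$ on $T'$, and an ice quiver with $n$ mutable vertices, which together form a seed whose upper cluster algebra is equal to $\U$. Its exchange matrix has really full rank, and its frozen variables are scalar multiples of the original ones.
\end{thm}

We do not prove that this seed is mutation-equivalent to the original one, except in the cases covered by Theorem \ref{main}. For a quiver with a reddening sequence our argument reduces this to the statement that every chamber of the scattering diagram is a cluster chamber. That statement is closely related to the additive reachability conjecture (see \cite{yurikusa}), and we leave it open.

\subsection{Lagrangian fillings}

Let $\Lambda$ be the Legendrian closure of a positive braid. For a suitable choice of marked points, the moduli space attached to $\Lambda$ is an open subset of an affine space, and is the spectrum of an upper cluster algebra \cite{gsw}. An embedded exact Lagrangian filling of $\Lambda$ determines an open torus in this space, parameterizing rank one local systems on the filling \cite{jt,cg}.

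Casals \cite{casals} conjectured that for the links of simple singularities the fillings are classified by the seeds. Casals and Gao \cite{cg} proved that every seed comes from a filling. The conjecture also requires that the torus of an arbitrary filling be a cluster torus. Since the moduli space is factorial, Theorem \ref{main} shows that this is so whenever the quiver of the braid is mutation-equivalent to an acyclic one, and in particular for all links of type ADE. Our results say nothing about whether fillings with the same torus are Hamiltonian isotopic.

\section{Upper cluster algebras}
\label{upper}

In this section we fix notation, and collect the facts about divisors on cluster varieties that will be needed later.

\subsection{}
Set $M=\Z^m$ and $N=\Z^n$. Let $N^\oplus\subset N$ be the set of vectors with non-negative entries, and write $|d|$ for the sum of the entries of $d\in N^\oplus$. For $u\in M$ we write $\bar u\in\Z^n$ for the vector of its first $n$ entries. Let $b_k=(b_{ik})_i\in M$ be the $k$th column of $\tB$, and let $B$ be the skew-symmetric matrix formed by the first $n$ rows. We define
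\[p\colon N\to M,\qquad p(d)=\tB d,\]
so that $\overline{p(d)}=Bd$. \emph{Principal coefficients} means that $m=2n$ and $p(d)=(Bd,d)$.

Put $K=\C(x_1,\dots,x_m)$ and $y_k=x^{b_k}$. Mutation at $k$ replaces $x_k$ with the element $x_k'$ defined by
\[x_k\,x_k'=\prod_{b_{ik}>0}x_i^{b_{ik}}+\prod_{b_{ik}<0}x_i^{-b_{ik}}.\]
Each seed $t$ gives a Laurent polynomial ring $L_t\subset K$, and by definition $\U=\bigcap_t L_t$. The Laurent phenomenon implies that $L_t=\U[1/\pi_t]$, where $\pi_t$ is the product of the mutable variables of $t$. We use the subscript $0$ for the initial seed and the subscripts $1,\dots,n$ for its neighbours.

We shall use the following results.
\begin{itemize}
\item[(U1)] Let $P_k=\C[x_j^{\pm1}:j\neq k]$. Then $L_0\cap L_k=P_k[x_k,x_k']$ \cite[Lemma 4.1]{bfz}.\smallskip
\item[(U2)] If $\tB$ has rank $n$ then $\U=L_0\cap L_1\cap\dots\cap L_n$ \cite[Corollary 1.9]{bfz}.\smallskip
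\item[(U3)] If $Q$ is acyclic then $\U$ is generated by the elements $x_k,x_k'$ together with the frozen variables and their inverses \cite[Theorem 1.20]{bfz}, \cite{muller}.\smallskip
\item[(U4)] If $\tB$ has rank $n$ and its columns are primitive then $\U$ is factorial \cite{ckq}.
\end{itemize}

\subsection{}
The next lemma will allow us to read off the exchange matrix from the algebra.

\begin{lemma}
\label{exchange}
Suppose that $\tB$ has no zero column, and set $R_k=\U[x_j^{-1}:j\neq k]$. Then
\[P_k\cap x_kR_k=(1+y_k)P_k.\]
A monomial $x^u$ lies in $\U$ precisely if $\bar u$ has non-negative entries. The units of $\U$ are the nonzero scalar multiples of Laurent monomials in the frozen variables.
\end{lemma}

\begin{proof}
We have $P_k[x_k,x_k']\subset R_k\subset L_0\cap L_k$, so by (U1)
\[R_k=\bigoplus_{j\geq 0}x_k^jP_k\ \oplus\ \bigoplus_{j>0}x_k^{-j}(1+y_k)^jP_k.\]
This gives the first statement, and the second follows because $1+y_k$ is not a unit of $P_k$. For the third, note that a unit of $\U$ is a unit of $L_0$.
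\end{proof}

\begin{lemma}
\label{principal}
If $\U$ is factorial then every open torus $T'\subset\Spec\U$ is principal.
\end{lemma}

\begin{proof}
Write $T'$ as a finite union of subsets $\Spec\U[1/f_i]$, and let $f$ be the greatest common divisor of the $f_i$. Then $T'\subset\Spec\U[1/f]$, and the ring of functions on $T'$ is $\bigcap_i\U[1/f_i]=\U[1/f]$. Since $T'$ is affine, the inclusion is an equality.
\end{proof}

\subsection{}
The cluster tori need not cover $\Spec\U$. However they do cover an open torus up to codimension two.

\begin{lemma}
\label{divisors}
Suppose that $\tB$ has rank $n$, or that $Q$ is acyclic. Let $T'=\Spec\U[1/f]$ be a principal open torus. Then every prime divisor of $T'$ meets a cluster torus.
\end{lemma}

\begin{proof}
Put $L'=\U[1/f]$. If $\tB$ has rank $n$ then (U2) gives
\[L'=\bigcap_{k=0}^n L_k[1/f]=\bigcap_{k=0}^n L'[1/\pi_k].\]
So no prime element of $L'$ divides all of the $\pi_k$, as required.

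Suppose instead that $Q$ is acyclic. Let $\q\subset\U$ be the prime ideal of the divisor, so that its residue field has transcendence degree $m-1$. Let $I$ be the set of vertices $k$ with $x_k\in\q$. If there were an arrow joining two vertices of $I$, then some $k\in I$ would have an arrow to a vertex of $I$, but none from a vertex of $I$. Exactly one of the two monomials in the exchange relation at $k$ would then lie in $\q$, which is impossible. Hence mutating at all vertices of $I$ simply replaces $x_k$ with $x_k'$ for each $k\in I$.

It remains to show that $x_k'\notin\q$ for $k\in I$. Otherwise (U3) shows that the residue field is generated by the images of the $m-1$ elements $x_j$ for $j\notin I$ and $x_l'$ for $l\in I\setminus\{k\}$. These satisfy the non-trivial relation $1+y_k=0$, so the transcendence degree is at most $m-2$. This is a contradiction.
\end{proof}

\section{The volume form}

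Here we show that the characters of an open torus have minimal Newton polytopes. The description of toric valuations by the poles of the volume form is taken from Gross, Hacking and Keel \cite[Section 1]{ghk}; we include the short proof.

\subsection{}
A \emph{divisorial valuation} $v$ of $K$ is the order of vanishing along a prime divisor on some smooth variety with function field $K$. Any rational $m$-form $\omega$ has an order $\ord_v\omega$ along this divisor. For $\nu\in\Hom(M,\Z)$ there is a valuation
\[v_\nu\Big(\sum_u c_ux^u\Big)=\min\{\nu(u):c_u\neq0\},\]
which is divisorial when $\nu$ is primitive. We call these divisorial valuations \emph{toric} for the torus $T=\Spec L_0$. Set
\[\Omega=\dlog x_1\wedge\dots\wedge\dlog x_m.\]
The product $x_kx_k'$ is a function of the remaining $m-1$ variables, so mutation changes $\Omega$ only by a sign. Thus $\Omega$ has neither zeros nor poles on any cluster torus.

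\begin{lemma}
\label{poles}
Let $v$ be a divisorial valuation of $K$.
\begin{itemize}
\item[(a)] For any $h_1,\dots,h_m\in K^*$ we have $\ord_v(\dlog h_1\wedge\dots\wedge\dlog h_m)\geq-1$.
\item[(b)] Let $V$ be a smooth variety with function field $K$, and $s$ a regular function on $V$ whose zero scheme $D$ is smooth and irreducible. If $v$ has a centre on $V$ which is properly contained in $D$, then $\ord_v\omega\geq v(s)$ for every regular $m$-form $\omega$ on $V$.
\item[(c)] We have $\ord_v\Omega=-1$ precisely if $v$ is toric for $T$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), write each $h_i$ as a unit times a power of a uniformiser. For (b), choose local co-ordinates $s_1=s,s_2,\dots,s_m$ at a smooth point of the centre, with $s_2$ vanishing on the centre. Near this point $\omega$ is a regular multiple of
\[s_1\cdots s_m\cdot\dlog s_1\wedge\dots\wedge\dlog s_m.\]
By (a) its order is at least $v(s_1)+v(s_2)-1\geq v(s)$.

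It is clear that $\Omega$ has a simple pole along a toric valuation. For the converse, choose a basis $t_1,\dots,t_m$ of Laurent monomials with $v(t_1)\geq0$ and $v(t_i)=0$ for $i>1$. Then $v$ has a centre on $V=\Spec\C[t_1,t_2^{\pm1},\dots,t_m^{\pm1}]$, and $t_1\Omega$ is regular on $V$. If $v(t_1)=0$ then $\ord_v\Omega\geq0$. If the centre is properly contained in $t_1=0$, the same follows from (b). In the remaining case the centre is the divisor $t_1=0$, and $v$ is toric.
\end{proof}

\subsection{}
\label{setup}
Assume that $\tB$ has rank $n$ or that $Q$ is acyclic. Fix a principal open torus $T'=\Spec L'$, where
\[L'=\U[1/f]=\C[X_1^{\pm1},\dots,X_m^{\pm1}].\]
Write $M'=\Z^m$ for the lattice of exponents of the $X_i$, and let $\Omega'=\dlog X_1\wedge\dots\wedge\dlog X_m$. Consider the monoid
\[S=\{a\in M':X^a\in\U\}.\]
Being a unit of $L'$, the element $f$ is a scalar multiple of a monomial. Any monomial lies in $\U$ after multiplication by a power of $f$, so $S$ generates the group $M'$.

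For $h\in\U$ we denote by $\Newt(h)\subset M\otimes\R$ the Newton polytope of $h$ in the initial variables $x_1,\dots,x_m$.

\begin{prop}
\label{minimal}
The form $\Omega'$ is a constant multiple of $\Omega$. If $a\in S$ and $h\in\U$ satisfy $\Newt(h)\subset\Newt(X^a)$, then $h$ is a scalar multiple of $X^a$.
\end{prop}

\begin{proof}
By Lemma \ref{divisors} the form $\Omega$ has no zeros or poles along divisors of $T'$. Hence $\Omega=cX^{b}\,\Omega'$ for some $c\in\C^*$ and $b\in M'$. If $b\neq0$ then $\Omega$ has a pole of order at least two along some toric valuation of $T'$, contradicting Lemma \ref{poles}(a). So $\Omega=c\,\Omega'$, and by Lemma \ref{poles}(c) the tori $T$ and $T'$ have the same toric valuations.

The hypothesis on $h$ says that $v(h/X^a)\geq0$ for every valuation $v$ which is toric for $T$. This therefore holds for every valuation which is toric for $T'$. An element of $L'$ with this property is constant.
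\end{proof}

\section{Theta functions}
\label{theta}

In this section we recall the properties of theta functions that we need, and identify the characters of an open torus with theta functions. Since $\tB$ may be degenerate, we define everything with principal coefficients and then specialise.

\subsection{}
Let $w_1,\dots,w_n$ be formal variables, and $\m\subset\C[[w_1,\dots,w_n]]$ the maximal ideal. The cluster scattering diagram $\DD$ of \cite{ghkk}, after projecting away the frozen directions, is a collection of walls in $\R^n$. Each wall is a cone of codimension one in a hyperplane $d^\perp$, with $d\in N^\oplus$ primitive, and carries a power series $\varphi$ in $w^d$ with constant term $1$. Crossing the wall acts on monomials $z^gw^e$, with $g\in\Z^n$ and $e\in N^\oplus$, by
\begin{equation}
\label{cross}
z^gw^e\mapsto z^gw^e\,\varphi^{\pm(g+Be)\cdot d}.
\end{equation}
The sign is positive when the value of $d$ decreases along the path. For each $k$, only finitely many walls are non-trivial modulo $\m^{k+1}$. The composite of the automorphisms \eqref{cross} along a sufficiently general path depends only on its endpoints.

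We call $\theta\in\R^n$ \emph{generic} if its co-ordinates are linearly independent over $\Q$. A point of $d^\perp$ is \emph{general} if it lies on no other rational hyperplane. At such a point $\theta$ we write $\Phi_\theta$ for the composite of the automorphisms \eqref{cross}, taken with positive sign, over all walls through $\theta$. Let $\E\subset\R^n$ be the closure of the set of general points with $\Phi_\theta\neq\operatorname{id}$. The connected components of $\R^n\setminus\E$ will be called \emph{chambers}. The open positive and negative orthants are examples.

\subsection{}
For $g\in\Z^n$ and generic $\theta$ there is a theta function $z^gF_{\theta,g}(w)$, where $F_{\theta,g}$ is a power series with non-negative integer coefficients and constant term $1$. It is defined as a sum over broken lines ending at $\theta$. All that we need from the definition is this. A broken line contributing to the coefficient of $w^d$ bends only at walls which are non-trivial modulo $\m^{|d|+1}$; it bends at least once if $d\neq0$; and its last segment is contained in the ray $\theta+\R_{\geq0}(g+Bd)$.

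We write $F_g=F_{\theta,g}$ when $\theta$ lies in the positive orthant. The following results are proved in \cite{ghkk}.
\begin{itemize}
\item[(T1)] The automorphism associated to a path from $\theta$ to $\theta'$ takes $z^gF_{\theta,g}$ to $z^gF_{\theta',g}$ (Theorem 3.5).\smallskip
\item[(T2)] There are integers $\alpha_d(g,h)\geq0$, independent of $\theta$ and with $\alpha_0(g,h)=1$, such that (Proposition 6.4)
\[F_{\theta,g}\cdot F_{\theta,h}=\sum_{d\in N^\oplus}\alpha_d(g,h)\,w^d\,F_{\theta,\,g+h+Bd}.\]
\item[(T3)] The $g$-vectors of each seed $t$ span a simplicial cone $C_t$ whose interior is a chamber. Each facet of such a \emph{cluster cone} is shared with another one. If $g\in C_t$ then $F_g$ is the $F$-polynomial of the cluster monomial with $g$-vector $g$ (Sections 2, 4 and 5).\smallskip
\item[(T4)] If the negative orthant is a cluster cone, then each $F_g$ is a polynomial, the sum in (T2) is finite, and the theta functions are Laurent polynomials in every seed (Theorem 0.3 and Proposition 0.14).
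\end{itemize}

\subsection{}
\label{hyp}
Until the end of Section \ref{proofs} we assume one of the hypotheses of Theorem \ref{main}. In case (a) we choose the initial seed so that $Q$ itself is acyclic. In both cases the negative orthant is a cluster cone. In case (a) it is reached by mutating once at each vertex, in a suitable order. In case (b) it meets the interior of some cluster cone, and two chambers which meet are equal.

For $u\in M$ we can therefore define
\[\vartheta_u=x^u\,F_{\bar u}(y_1,\dots,y_n)\in\U.\]
By (T2) these elements satisfy
\begin{equation}
\label{product}
\vartheta_u\cdot\vartheta_{u'}=\sum_{d\in N^\oplus}\alpha_d(\bar u,\bar u')\,\vartheta_{u+u'+p(d)}.
\end{equation}
If $\bar u\in C_t$ then (T3) and the separation formula of \cite{fz} show that $\vartheta_u$ is a cluster monomial of the seed $t$, multiplied by a Laurent monomial in the frozen variables. It involves all the mutable variables of $t$ when $\bar u$ lies in the interior of $C_t$.

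The elements $\vartheta_u$ span $\U$. In case (a) this follows from (U3), because their span is a subalgebra containing the generators. In case (b) it is a theorem of Qin \cite[Appendix A]{qin}, who proves that they form a basis whenever $\tB$ has rank $n$ and the negative orthant is a cluster cone.

\subsection{}
The essential input is the following case of the valuative independence theorem.

\begin{thm}[Cheung--Magee--Mandel--Muller \cite{cmmm}]
\label{vi}
Take principal coefficients. If $h=\sum_u c_u\vartheta_u$ is a finite sum over distinct indices with all $c_u\neq0$, then
\[v_\nu(h)=\min_u v_\nu(\vartheta_u)\]
for every $\nu\in\Hom(M,\Z)$.
\end{thm}

The behaviour of this property under specialisation of coefficients is also considered in \cite{cmmm}. We derive the form we need.

\begin{lemma}
\label{newton}
Take arbitrary coefficients. If $h=\sum_{u}c_u\vartheta_u$ is a non-empty finite sum over distinct indices with all $c_u\neq0$, then $h\neq0$, and $\Newt(\vartheta_u)\subset\Newt(h)$ for each $u$ in the sum.
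\end{lemma}

\begin{proof}
Since $F_{\bar u}$ has non-negative coefficients, the exponents of $\vartheta_u$ are exactly the vectors $u+p(d)$ with $d$ an exponent of $F_{\bar u}$. Take $\nu\in\Hom(M,\Z)$ which is injective on the finite set of all exponents of the $\vartheta_u$ in the sum. Choose $\lambda\in\Hom(N,\Z)$ which is injective on the set of all exponents of the $F_{\bar u}$, and which refines the ordering of this set by $\nu\circ p$. Let $d_u$ be the exponent of $F_{\bar u}$ which minimises $\lambda$. Then $u+p(d_u)$ is the exponent of $\vartheta_u$ which minimises $\nu$.

We claim that these minimal exponents are distinct. Suppose that $u+p(d_u)=u'+p(d_{u'})$. With principal coefficients, consider the theta functions indexed by $(\bar u,-d_u)$ and $(\bar u',-d_{u'})$. Each has a unique exponent minimising the linear form $(g,d)\mapsto\lambda(d)$, and in both cases it is $(\bar u+Bd_u,0)$. If the two indices were different, a linear combination cancelling this monomial would contradict Theorem \ref{vi}. Hence $d_u=d_{u'}$, and so $u=u'$.

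It follows that $h\neq0$ and $v_\nu(h)=\min_u v_\nu(\vartheta_u)$. This holds for all $\nu$ outside a finite union of hyperplanes, which gives the result.
\end{proof}

\subsection{}
We now return to the principal open torus $T'$ of Section \ref{setup}.

\begin{prop}
\label{characters}
There is an injective homomorphism $\gamma\colon M'\to M$ such that $X^a$ is a scalar multiple of $\vartheta_{\gamma(a)}$ for all $a\in S$. The monoid
\[\Sigma=\big\{\,\overline{\gamma(a)}:a\in S\,\big\}\subset\Z^n\]
generates a subgroup of finite index. If $g,h\in\Sigma$ and $\alpha_d(g,h)\neq0$ then $Bd=0$.
\end{prop}

\begin{proof}
Take $a\in S$ and expand $X^a$ in theta functions. By Lemma \ref{newton} and Proposition \ref{minimal}, each $\vartheta_u$ which occurs is a scalar multiple of $X^a$. The $\vartheta_u$ are linearly independent by Lemma \ref{newton}, so exactly one occurs, and we call its index $\gamma(a)$.

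For $a,b\in S$ the product $\vartheta_{\gamma(a)}\vartheta_{\gamma(b)}$ is a scalar multiple of $\vartheta_{\gamma(a+b)}$. Compare this with \eqref{product}, in which there can be no cancellation. The term $d=0$ shows that $\gamma(a+b)=\gamma(a)+\gamma(b)$. Every other nonzero term must then have $p(d)=0$, and hence $Bd=0$.

Since $S$ generates $M'$, the map $\gamma$ extends to a homomorphism. It is injective because distinct monomials are not proportional. As $M$ and $M'$ have the same rank, its image has finite index.
\end{proof}

\section{Walls and chambers}

Let $\sigma\subset\R^n$ be the interior of the convex cone generated by the monoid $\Sigma$ of Proposition \ref{characters}. It is non-empty, and every lattice point of $\sigma$ has a positive multiple in $\Sigma$. The aim of this section is to show that, for acyclic $Q$, the cone $\sigma$ meets the interior of a cluster cone.

\subsection{}
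Let $\ZZ\subset\C[[w_1,\dots,w_n]]$ be the subring of series which involve only monomials $w^d$ with $Bd=0$. By \eqref{cross}, its elements are fixed by all wall-crossing automorphisms. The following lemma does not use acyclicity.

\begin{lemma}
\label{nowalls}
Let $\theta\in\sigma$ be a general point of a hyperplane $d^\perp$. Then $\Phi_\theta(z^g)\in z^g\ZZ$ for all $g\in\Z^n$.
\end{lemma}

\begin{proof}
We first show that $F_{\eta,g}\in\ZZ$ for all generic $\eta\in\sigma$ and all $g\in\Sigma$. Fix $k\geq1$. Choose an open convex cone $C\subset\sigma$ which contains $\eta$, and meets none of the walls that are non-trivial modulo $\m^{k+1}$. Call $h\in\Z^n$ \emph{deep} if $h+Be\in C$ for all $e\in N^\oplus$ with $|e|\leq k$. In that case the rays $\eta+\R_{\geq0}(h+Be)$ lie in $C$, so a broken line contributing in degree at most $k$ cannot bend. Thus
\[F_{\eta,h}\equiv1\mod\m^{k+1}\]
for deep $h$. Now take $h\in\Sigma\cap C$. Replacing it by a large multiple, we can assume that $h$ and $g+h$ are both deep. By (T2) and Proposition \ref{characters} we have
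\[F_{\eta,g}\cdot F_{\eta,h}=\zeta\cdot F_{\eta,g+h}\]
for some $\zeta\in\ZZ$. Hence $F_{\eta,g}\equiv\zeta$ modulo $\m^{k+1}$. Since $k$ was arbitrary, this proves the claim.

Let $\Phi$ be the automorphism associated to a path between two generic points of $\sigma$. The map $g\mapsto\Phi(z^g)/z^g$ is a homomorphism $\Z^n\to1+\m$. By (T1) and the claim, it takes $\Sigma$ into $\ZZ$. Roots in $1+\m$ are unique and are given by the binomial series, so it takes all of $\Z^n$ into $\ZZ$. Finally, modulo any given power of $\m$, the automorphism $\Phi_\theta$ agrees with such a $\Phi$, as one sees by taking the two points close to $\theta$ on either side of $d^\perp$.
\end{proof}

\subsection{}
Assume now that $Q$ is acyclic. A representation $E$ of $Q$ is \emph{$\theta$-semistable} if $\theta\cdot\dim E=0$ and $\theta\cdot\dim A\leq0$ for all subrepresentations $A\subset E$. A nonzero such $E$ is \emph{$\theta$-stable} if the inequality is strict whenever $0\neq A\neq E$.

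Given $g\in\Z^n$ with positive entries, let $P(g)$ be the projective representation whose top has dimension vector $g$. For $d\in N^\oplus$ with $\theta\cdot d=0$, there is a moduli space $\Fr(d,g,\theta)$ of maps $P(g)\to E$, where $E$ is $\theta$-semistable of dimension vector $d$, and $\theta$ is positive on every nonzero quotient of the cokernel. It is a fine moduli space of stable representations of an acyclic quiver with one extra vertex \cite[Section 8]{bridgeland}, and so is smooth and projective.

We need the following description of the walls, which goes back to Reineke \cite{reineke}. See \cite[Proposition 8.28]{ghkk}, or \cite[Theorem 1.5 and Sections 11.3, 11.7]{bridgeland} for the form given here. Depending on conventions, one takes representations of $Q$ or of its opposite; the choice makes no difference below.

\begin{thm}
\label{framed}
If $Q$ is acyclic, $\theta$ is a general point of a rational hyperplane, and $g$ has positive entries, then
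\[\Phi_\theta(z^g)=z^g\sum_{d\in N^\oplus:\ \theta\cdot d=0}\chi\big(\Fr(d,g,\theta)\big)\,w^d,\]
where $\chi$ denotes the topological Euler characteristic.
\end{thm}

\begin{lemma}
\label{visible}
Let $O\subset\R^n$ be open, and suppose that a representation $E$ of dimension vector $d$ is stable for some weight in $O$. Then there is a general point $\theta\in O\cap d^\perp$, and a vector $g\in\Z^n$, such that $z^gw^d$ has nonzero coefficient in $\Phi_\theta(z^g)$.
\end{lemma}

\begin{proof}
The stability of $E$ is an open condition on $d^\perp$, so $E$ is $\theta$-stable for some general $\theta\in O\cap d^\perp$. If the entries of $g$ are large there is a surjection $P(g)\to E$, and hence $\Fr(d,g,\theta)$ is non-empty. A fine moduli space of representations of an acyclic quiver has no odd cohomology \cite{kw}. So its Euler characteristic is positive, and we can apply Theorem \ref{framed}.
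\end{proof}

\subsection{}
The next statement is a combination of known results.

\begin{prop}
\label{chambers}
If $Q$ is acyclic then $\E$ is the closure of the set of weights $\theta$ for which there exists a $\theta$-stable representation, and every chamber is the interior of a cluster cone.
\end{prop}

\begin{proof}
A nonzero $\theta$-semistable representation has a $\theta$-stable subrepresentation. So the first statement follows from Theorem \ref{framed} and Lemma \ref{visible}.

By a theorem of Asai \cite[Theorem 3.17]{asai}, the connected components of the complement of this closed set are exactly the interiors of the $g$-vector cones of the basic two-term silting complexes over the path algebra. Two such complexes which are related by mutation give cones with a common facet. They correspond, compatibly with mutation, to the cluster-tilting objects of the cluster category \cite{air}, and the mutation graph of these objects is connected \cite[Proposition 3.5]{bmrrt}. Hence any chamber is joined to the positive orthant by a finite chain of chambers, in which consecutive members share a facet. The positive orthant is a cluster cone, and by (T3) a chamber which shares a facet with a cluster cone is itself the interior of a cluster cone.
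\end{proof}

\begin{cor}
\label{meets}
If $Q$ is acyclic then $\sigma$ meets the interior of a cluster cone.
\end{cor}

\begin{proof}
Let $O$ be the complement in $\sigma$ of the co-ordinate hyperplanes. Suppose that a representation $E$ of dimension vector $d$ is stable for some weight in $O$. Lemmas \ref{nowalls} and \ref{visible} show that $Bd=0$. The support of $E$ is connected, and by the choice of $O$ it has more than one vertex. If $k$ is a source of the full subquiver on this support, then the terms of $(Bd)_k=\sum_jb_{kj}d_j$ all have the same sign, and are not all zero. This is a contradiction. By Proposition \ref{chambers}, the non-empty open set $O$ is therefore disjoint from $\E$, and is covered by interiors of cluster cones.
\end{proof}

\section{Recovering the cluster structure}
\label{proofs}

We can now prove Theorems \ref{main} and \ref{iso}, and Corollary \ref{aut}.

\subsection{}
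\emph{Proof of Theorem \ref{main}.}
By Lemma \ref{principal} it is enough to consider a principal open torus $T'=\Spec L'$. The open cone $\sigma$ meets the interior of some cluster cone $C_t$. In case (a) this is Corollary \ref{meets}, and in case (b) it is immediate from the density assumption. Hence there is an element $a\in S$ such that $\overline{\gamma(a)}$ lies in the interior of $C_t$.

By Proposition \ref{characters} the function $\vartheta_{\gamma(a)}$ is a unit of $L'$. By Section \ref{hyp} it is divisible in $\U$ by every mutable variable of $t$. It follows that
\[L_t=\U[1/\pi_t]\subset L'.\]
An inclusion of Laurent polynomial rings takes monomials to scalar multiples of monomials. It therefore induces an inclusion of lattices, whose index is the degree of the extension of fraction fields. Both fraction fields are equal to $K$, so $L_t=L'$.
\qed

\subsection{}
\emph{Proof of Theorem \ref{iso}.}
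Let $\psi\colon\U'\to\U$ be an isomorphism, and take any seed of $\U'$. Denote its variables by $\xi_i$, its exchange matrix by $(\beta_{ik})$, and put $\eta_k=\prod_i\xi_i^{\beta_{ik}}$. By Theorem \ref{main}, the map $\psi$ identifies the Laurent ring of this seed with that of some seed of $\U$. To save notation we take the latter to be the initial seed.

Then $\psi$ induces an isomorphism between the two lattices of exponents. By Lemma \ref{exchange} it matches the two monoids of vectors with non-negative mutable entries. So the seeds have the same number of mutable variables, and after relabelling
\[\psi(\xi_k)\in x_k\cdot\U^\times,\qquad 1\leq k\leq n.\]
The frozen variables are sent to units. This proves the first statement.

It follows that $\psi$ matches the rings $P_k$ and $R_k$ of Lemma \ref{exchange} with their counterparts for $\U'$. By that lemma, $1+\psi(\eta_k)$ and $1+y_k$ differ by a unit of $P_k$. Since $\psi(\eta_k)$ is a scalar multiple of a monomial, we conclude that
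\begin{equation}
\label{sign}
\psi(\eta_k)=y_k^{\epsilon_k},\qquad\epsilon_k\in\{\pm1\}.
\end{equation}
Comparing the exponents of the mutable variables gives $\beta_{ik}=\epsilon_kb_{ik}$ for $i,k\leq n$. Both matrices are skew-symmetric, so $\epsilon_i=\epsilon_k$ whenever $b_{ik}\neq0$. Thus the signs are constant on the connected components of the quiver.
\qed

\subsection{}
\emph{Proof of Corollary \ref{aut}.}
Let $\psi$ be an automorphism of $\U$. The units of $\U$ are now constants. By the previous argument there is a seed $t$ with variables $x_{i;t}$ such that $\psi(x_i)=c_i\,x_{i;t}$, and the quiver of $t$ is obtained from $Q$ by reversing some components. Reversing a component does not change any exchange relation, so $x_i\mapsto x_{i;t}$ defines an automorphism $\psi_0$ which permutes the clusters. The composite $\psi_0^{-1}\psi$ is the rescaling $x_i\mapsto c_ix_i$. Applying \eqref{sign} to it shows that it fixes each $y_k$.
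\qed

\section{Constructing a seed from a torus}

This section contains the proof of Theorem \ref{general}. It uses Proposition \ref{minimal} but not theta functions. Instead we recover the exchange relations from a compatible Poisson bracket in the sense of Gekhtman, Shapiro and Vainshtein \cite{gsv}. Throughout, $Q$ is arbitrary and $\tB$ has really full rank.

\subsection{}
By (U4) the algebra $\U$ is factorial, so the given torus has the form $T'=\Spec L'$ with $L'=\U[1/f]$. Modulo constants, the group of units of $L'$ is free of rank $m$. By Lemma \ref{exchange} it has a basis consisting of the distinct prime factors of $f$ and the frozen variables. We can therefore choose the co-ordinates on $T'$ so that $X_1,\dots,X_n$ are distinct primes of $\U$, and $X_i=x_i$ for $i>n$.

Fix a total order on $M$ compatible with addition. Let $\gamma\colon M'\to M$ be the homomorphism sending the $i$th basis vector $e_i$ to the leading exponent of $X_i\in L_0$.

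\begin{lemma}
The map $\gamma$ is an isomorphism.
\end{lemma}

\begin{proof}
By Proposition \ref{minimal} the determinant of the matrix $(\partial\log X_i/\partial\log x_j)$ is a nonzero constant $c$. Expand the entries as series with respect to the chosen order. Each is the corresponding entry of the matrix of $\gamma$ plus terms of lower order, so $c=\det\gamma$. The $x_j$ are also Laurent polynomials in the $X_i$, and the same argument with the roles reversed shows that $1/c$ is an integer.
\end{proof}

Since $\gamma$ fixes the frozen basis vectors, the vectors $\overline{\gamma(e_i)}$ for $i\leq n$ form a basis of $\Z^n$. Let $c_1,\dots,c_n\in N$ be the dual basis, and set
\[b_k'=\gamma^{-1}\big(p(c_k)\big)\in M',\qquad Y_k=X^{b'_k}.\]
For $i\leq n$ the $i$th entry of $b_k'$ is $c_i\cdot Bc_k$, which is skew-symmetric in $i$ and $k$. Thus the $b_k'$ are the columns of the exchange matrix $\tB'$ of an ice quiver, and $\tB'$ has really full rank. Note that $Y_k$ does not involve $X_k$.

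\subsection{}
Choose a skew-symmetric form $\Lambda\colon M\times M\to\Q$ such that $\Lambda(p(d),u)=\bar u\cdot d$ for all $d\in N$ and $u\in M$. This is possible because $p$ is injective and $B$ is skew-symmetric. Define a Poisson bracket on $K$ by
\[\{x^u,x^{u'}\}=\Lambda(u,u')\,x^{u+u'}.\]
We have $\{y_k,x_j\}=0$ for $j\neq k$, so each ring $L_k$ is closed under the bracket. By (U2), so is $\U$. In the same way, if $\nu\in\Hom(M,\Z)$ satisfies $\nu\circ p=0$, then the derivation $\partial_\nu(x^u)=\nu(u)\,x^u$ preserves $\U$.

\begin{lemma}
\label{bracket}
For all $a,b\in M'$, and all $\nu$ as above, we have
\[\{X^a,X^b\}=\Lambda(\gamma(a),\gamma(b))\,X^{a+b},\qquad\partial_\nu(X^a)=\nu(\gamma(a))\,X^a.\]
\end{lemma}

\begin{proof}
The element $\{X_i,X_j\}\in\U$ has Newton polytope contained in that of $X_iX_j$. By Proposition \ref{minimal} it is a scalar multiple of $X_iX_j$, and the scalar is found by comparing leading terms. The same reasoning applies to $\partial_\nu(X_i)$. The general case follows from the Leibniz rule.
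\end{proof}

\subsection{}
Fix $1\leq k\leq n$, and set
\[P=\C[X_j^{\pm1}:j\neq k],\qquad R=\U[X_j^{-1}:j\neq k].\]
Let $v$ be the valuation of $K$ defined by the prime element $X_k\in\U$. Then $R$ consists of the elements $h\in L'$ with $v(h)\geq0$.

\begin{prop}
\label{binomial}
There is a constant $\lambda_k\in\C^*$ such that $R=P\big[X_k,\,(Y_k-\lambda_k)/X_k\big]$.
\end{prop}

\begin{proof}
By (U2) the prime $X_k$ fails to divide one of $\pi_0,\dots,\pi_n$, since otherwise its inverse would lie in $\U$. So $v$ is the valuation of a prime divisor on a cluster torus, and
\begin{equation}
\label{order}
\ord_v\Omega'=\ord_v\Omega=0.
\end{equation}

Consider the prime ideal $\p=P\cap X_kR$ of $P$. If it were zero then $v$ would be toric for $T'$, contradicting \eqref{order}. The derivations $\partial_\nu$, and the derivations $X_j^{-1}\{-,X_j\}$ for $j\neq k$, all preserve $R$. By Lemma \ref{bracket} they also preserve $P$ and $X_kR$, and act diagonally on the monomials $X^a$. Hence $\p$ is spanned by simultaneous eigenvectors.

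A monomial $X^a$ is killed by all the $\partial_\nu$ precisely if $a=\sum_i\alpha_ib_i'$ for some integers $\alpha_i$. In that case $\Lambda(\gamma(a),\gamma(e_j))$ equals $\alpha_j$ for $j\leq n$, and vanishes for $j>n$. So the monomials killed by all of our derivations are exactly the powers of $Y_k$. Each simultaneous eigenvector in $P$ is therefore a monomial times an element of $\C[Y_k^{\pm1}]$. It follows that $\p$ is generated by a nonzero prime ideal of $\C[Y_k^{\pm1}]$, that is, by $Y_k-\lambda_k$ for some $\lambda_k\in\C^*$.

Thus $X_k'=(Y_k-\lambda_k)/X_k$ lies in $R$. Put $R'=P[X_k,X_k']\subset R$. Since $b_k'$ is primitive, $Y_k$ is one of a system of co-ordinates on the torus $\Spec P$. So the hypersurface $V=\Spec R'$, given by $X_kX_k'=Y_k-\lambda_k$, is smooth, and $X_k$ cuts out a smooth irreducible divisor $D\subset V$. The form $\Omega'$ is regular on the two tori $X_k\neq0$ and $X_k'\neq0$, which cover $V$ up to codimension two, and hence is regular on $V$.

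The centre of $v$ on $V$ is contained in $D$. By Lemma \ref{poles}(b) and \eqref{order} it is equal to $D$. So $v$ is the order of vanishing along $D$. Since $L'=R'[1/X_k]$, every element $h\in L'$ with $v(h)\geq0$ lies in $R'$, and therefore $R=R'$.
\end{proof}

\subsection{}
\emph{Proof of Theorem \ref{general}.}
The vectors $b_1',\dots,b_n'$ are linearly independent, so by rescaling the $X_i$ we can arrange that $\lambda_k=-1$ for all $k$. Consider the seed formed by $X_1,\dots,X_m$ and $\tB'$. Its Laurent ring is $L'$; let $L_k'$ be the Laurent ring of its mutation at $k$. By Proposition \ref{binomial} and (U1),
\[L'\cap L_k'=\U[X_j^{-1}:j\neq k].\]
Since $X_1,\dots,X_n$ are distinct primes of the factorial ring $\U$, we deduce that
\[\U=L'\cap L_1'\cap\dots\cap L_n'.\]
By (U2), applied to the matrix $\tB'$, the right-hand side is the upper cluster algebra of the new seed.
\qed

\end{document}
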